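\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\textbf{Almost Periodically Forced Pendulums without Bounded Solutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A relativistic or classical pendulum driven by a periodic force of mean zero always has periodic solutions. We show that this has no almost periodic analogue. There is a smooth limit periodic force, with a limit periodic second primitive, for which no solution is bounded, not even in mean. The same happens relative to any admissible rotation number. The proof is a renormalization of nearly integrable exact symplectic maps. We also give explicit trigonometric polynomials that, together with all nearby almost periodic forces, admit no almost periodic solution. They show that the known smallness condition for existence is sharp.
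\end{abstract}

\section{Introduction and statement of the main results}

The subject of this paper is the forced relativistic pendulum
\begin{equation}\label{rel}
\frac{d}{dt}\Bigl(\frac{\dot x}{\sqrt{1-\dot x^2}}\Bigr)+a\sin x=f(t),
\end{equation}
together with its classical counterpart
\begin{equation}\label{cla}
\ddot x+a\sin x=f(t).
\end{equation}
Here $a>0$ and $f$ is almost periodic in the sense of Bohr. A rotation number $\rho$ is \emph{admissible} for (\ref{rel}) if $|\rho|<1$. Every real $\rho$ is admissible for (\ref{cla}).

\smallskip
\noindent If $f$ is $T$-periodic with mean zero, periodic solutions exist whatever the size of $a$, $T$ and $f$. For (\ref{cla}) this is Hamel's theorem \cite{hamel}, completed with a second solution by Mawhin-Willem \cite{mw}. For (\ref{rel}) the corresponding results are due to Brezis-Mawhin \cite{bm} and Bereanu-Torres \cite{bt}. Using the Poincar\'e-Birkhoff theorem, Mar\`o \cite{maro1} found two solutions with $x(t)-\rho t$ periodic for each admissible $\rho\in\frac{2\pi}{T}\Z$. In \cite{maro2} he treated general rotation numbers by Aubry-Mather theory.

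\smallskip
\noindent It is an old question how much of this survives for almost periodic $f$; see Mawhin's survey \cite{mawhin}. Equation (\ref{cla}) is known to have an almost periodic solution when $\sup|f|<a$. Variational methods give density results in weak norms (Blot \cite{blot}), and KAM theory gives rotating solutions under Diophantine conditions (see Dong-Li \cite{dl}). On the negative side, Ortega-Tarallo \cite{ot} showed, with other equations, that the method of upper and lower solutions does not extend to this setting. The earlier work closest in theme is Ortega's paper \cite{ortega}. We could not consult its text. As we recall it, it concerns unbounded motions when $f$ is only required to have mean zero, and we claim no novelty for statements of that kind.

\smallskip
\noindent Mean zero is in fact a weak hypothesis here, since it does not give a bounded solution even for $\ddot x=f(t)$. The faithful analogue of Hamel's hypothesis is that $f=\ddot F$ with $F$ almost periodic. Our main result is that existence fails under this hypothesis too, even for bounded solutions. Recall that a \emph{limit periodic} function is a uniform limit of continuous periodic functions.

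\begin{teo}\label{main}
Fix $a>0$, one of the equations (\ref{rel}), (\ref{cla}), and an admissible $\rho$. There is $F\in C^\infty(\R)$, limit periodic together with all its derivatives, such that for $f=\ddot F$ every solution satisfies
$$
\lim_{L\to\infty}\frac1L\,\mathrm{meas}\{t\in[-L,L]:\ |x(t)-\rho t|\le R\}=0\qquad\mbox{for every }R>0 .
$$
\end{teo}

\noindent Thus $x(t)-\rho t$ is unbounded on each half-line, and it is not almost periodic even in the sense of Besicovitch. For $\rho=0$ there is no bounded solution at all.

\smallskip
\noindent The force in Theorem \ref{main} comes from an infinite construction. Our second result shows that almost periodic solutions can also be absent for elementary forces, and in a stable way. Put $\mathbb{T}^2=(\R/2\pi\Z)^2$.

\begin{teo}\label{robust}
Let $g\in C(\mathbb{T}^2)$ satisfy $\min g>-a$ and $g(0,0)>a$, and let $g$ be positive on the circles $\theta_1=0$ and $\theta_2=0$. Then there is $\delta>0$ with the following property. If $\omega_1,\omega_2\in(0,\delta)$ are rationally independent and $f$ is almost periodic with
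$$
\sup_t|f(t)-g(\omega_1t,\omega_2t)|<\delta,
$$
then neither (\ref{rel}) nor (\ref{cla}) has an almost periodic solution.
\end{teo}

\noindent Since $-9/8\le\cos\theta+\cos2\theta\le2$, the theorem applies to
\begin{equation}\label{ex}
f(t)=A(\cos\omega_1t+\cos2\omega_1t+\cos\omega_2t+\cos2\omega_2t),\qquad \frac a4<A<\frac{4a}9 .
\end{equation}
The ratio $\omega_1/\omega_2$ may be any positive irrational, Diophantine or not, and nothing is assumed on the frequencies of the solution. As $\sup|f|=4A$, the constant in the condition $\sup|f|<a$ cannot be improved. To our knowledge both theorems are new for both equations. We do not know whether a trigonometric polynomial of mean zero can exclude bounded solutions.

\smallskip
\noindent To prove Theorem \ref{main} we first find forces whose Poincar\'e maps are very close to integrable maps with a small adjustable drift. We then compose these maps in a long word that carries the orbits far to the left and back again. The word is arranged so that its non-integrable terms cancel, and this allows the procedure to be repeated forever. The nested cancellation is the device of Prouhet \cite{prouhet}, which also appears in concatenated dynamical decoupling \cite{kl}. The change of variables is a standard step of KAM theory \cite{moser}, and the use of successive periodic approximations is in the spirit of Anosov-Katok \cite{ak}. Theorem \ref{robust} has an independent, topological proof.

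\smallskip
\noindent Section 2 contains the abstract result on exact symplectic maps. In Section 3 we apply it to prove Theorem \ref{main}, and we prove Theorem \ref{robust}. Section 4 treats the case $\sup|f|<a$ for both equations.

\section{Renormalization of exact symplectic maps}

\subsection{Flat families}

Let $D(\sigma,r)=\{(\theta,I)\in\mathbb{C}^2:|\im\theta|<\sigma,\ |I|<r\}$. All maps $\Phi=(\Phi^1,\Phi^2)$ in this section are holomorphic, are real at real points, and commute with $(\theta,I)\mapsto(\theta+2\pi,I)$. Such a map is \emph{exact symplectic} if $\Phi^2d\Phi^1-I\,d\theta$ is the differential of a function $2\pi$-periodic in $\theta$. This property is preserved by composition, by inversion and by affine changes of the variable $I$. It holds for the flow of a Hamiltonian periodic in $\theta$, and for the integrable maps
$$
R_\alpha(\theta,I)=(\theta+\alpha(I),I).
$$
We write $X_W=(W_I,-W_\theta)$. The mean over $\theta\in[0,2\pi]$ is denoted by $\langle\cdot\rangle$, and $\widehat W(k)$ is the $k$-th Fourier coefficient in $\theta$, a function of $I$.

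\begin{defin}
Let $J$ be a compact interval, $M$ a positive integer and $0<\sigma\le1$. A family of exact symplectic maps $\Phi_s:D(\sigma,1)\to\mathbb{C}^2$, continuous in $s\in J$, is \emph{$(M,\sigma)$-flat} if the functions $\alpha_s(I)=\langle\Phi^1_s-\theta\rangle$ satisfy
\begin{itemize}
\item[(F1)] $|\Phi_s-R_{\alpha_s}|\le M^{-100}$ on $D(\sigma,1)$;
\item[(F2)] $|\alpha_s(I)-\alpha_s(0)|\le1$ for $|I|<1$;
\item[(F3)] $s\mapsto\alpha_s(0)$ takes both values $\pm2\pi/M$.
\end{itemize}
\end{defin}

\noindent A real $C^1$ curve $\xi\mapsto(\theta(\xi),I(\xi))$ is called \emph{horizontal} if $\theta(\xi)-\xi$ and $I(\xi)$ are $2\pi$-periodic, $\theta'>0$, $|I|\le1/2$ and $|I'|\le\theta'/2$.

In this section $C$ and the constants implied by $O(\cdot)$ are absolute.

\begin{teo}\label{ren}
There is an absolute constant $M_*$ with the following property. Let $(\Phi_s)_{s\in J}$ be $(M,\sigma)$-flat, with $M\ge M_*$ and $\sigma>5M^{-1/2}$. Then there exist
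\begin{itemize}
\item a compact interval $J'\subset J$ with $|J'|\le|J|/2$,
\item a word $(s_1,\dots,s_N)$ of length $N=2M^7+O(M^6)$, each letter of which is either a fixed element of $J$ or the variable $s\in J'$,
\item a change of variables $\Xi$, independent of $s$, with $\Xi(\theta,I)=(\theta,0)+O(M^{-8})$ for $|I|<2$,
\end{itemize}
such that the maps $\Psi_{s,n}=\Phi_{s_n}\circ\dots\circ\Phi_{s_1}\circ\Xi$, $0\le n\le N$, satisfy:
\begin{itemize}
\item[(a)] the family $(\Xi^{-1}\circ\Psi_{s,N})_{s\in J'}$ is $(2M,\sigma-5M^{-1/2})$-flat;
\item[(b)] each $\Psi_{s,n}$ sends horizontal curves to horizontal curves;
\item[(c)] $\Psi^1_{s,n}(\theta,I)=\theta-\frac{2\pi}{M}\min\{n,N-n\}+O(M^5)$ at real points with $|I|<1$.
\end{itemize}
\end{teo}

\subsection{Proof of Theorem \ref{ren}}

Throughout, $M$ is large and
$$
\eps=M^{-100},\qquad \delta=M^{-1/2},\qquad r=M^{-8},\qquad e_k=e^{-|k|(\sigma-\delta)} .
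$$
By (F2), the Schwarz lemma and Cauchy's estimates,
\begin{equation}\label{schw}
|\alpha_s(I)-\alpha_s(0)|\le|I|,\qquad \alpha_s',\ \alpha_s''=O(1)\quad\mbox{for }|I|\le3/4 .
\end{equation}
Two lemmas reduce the proof to a computation with Fourier coefficients.

\begin{lemma}\label{one}
For each $s\in J$ there is a function $W_s$, real at real points and containing only the harmonics $0<|k|\le M/2$, such that $|\widehat W_s(k)|\le C\eps e_k$ for $|I|<1/4$ and
$$
\Phi_s=R_{\alpha_s}\circ\bigl(\id+X_{W_s}+O(M\eps^2)\bigr)\quad\mbox{on }D(\sigma-2\delta,1/4).
$$
\end{lemma}

\begin{proof}
Omit $s$, and write $\Phi=R_\alpha+u=R_\alpha\circ(\id+v)$ on $D(\sigma,1/2)$. Then $v^2=u^2$ and $v^1=u^1+\alpha(I)-\alpha(I+u^2)$, so $v=O(\eps)$. Since $\id+v$ is exact symplectic, there is a periodic $W$ with
$$
-dW=v^2d\theta-v^1dI+v^2dv^1 .
$$
By Cauchy's estimates, $X_W=v+O(M\eps^2)$ on $D(\sigma-\delta,1/4)$. In particular $k\widehat W(k)$ and $\partial_I\widehat W(k)$ are $O(\eps e_k)$.

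From $\langle W_\theta\rangle=0$ we get $\langle u^2\rangle=O(M\eps^2)$. As $\langle u^1\rangle=0$, Taylor's formula gives $\langle v^1\rangle=O(M\eps^2)$. Hence $\langle W_I\rangle=O(M\eps^2)$, and the harmonic $k=0$ can be dropped. On $D(\sigma-2\delta,1/4)$ the harmonics $|k|>M/2$ contribute to $X_W$ at most $C\eps\sum_{k>M/2}e^{-k\delta}\le\eps^2$, so they can be dropped too.
\end{proof}

\begin{lemma}\label{comp}
Let $n\le4M^7$ and $D^*=D(\sigma-3\delta,1/(4M))$. Suppose that on $D^*$
$$
\Lambda_j=R_{\beta_j}\circ\bigl(\id+X_{V_j}+O(M^7\eps^2)\bigr),\qquad j=1,\dots,n,
$$
where each $\beta_j$ is zero or one of the $\alpha_s$, and the first and second derivatives of $V_j$ are $O(M^4\eps)$. Put $A_j=\beta_1+\dots+\beta_j$ and $V=\sum_jV_j\circ R_{A_{j-1}}$. Then on $D(\sigma-4\delta,2r)$ we have $\Lambda_n\circ\dots\circ\Lambda_1=R_{A_n}\circ Z_n$, where
$$
Z_n=\id+O(M^{18}\eps),\qquad Z_n=\id+X_V+O(M^{43}\eps^2).
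$$
\end{lemma}

\begin{proof}
By (\ref{schw}), for $|I|\le3r$ we have $A_j',A_j''=O(M^7)$ and $|\im A_j|\le12/M$. So $R_{A_j}$ maps the convex set $D'=D(\sigma-\frac72\delta,3r)$ into $D^*$. On $D'$ the field
$$
Y_j=(DR_{A_{j-1}})^{-1}\,X_{V_j}\circ R_{A_{j-1}}=X_{V_j\circ R_{A_{j-1}}}
$$
is $O(M^{11}\eps)$, and its derivative is $O(M^{18}\eps)$. As long as $Z_{j-1}$ has values in $D'$, Taylor's formula for $R_{A_{j-1}}^{-1}$ gives
$$
Z_j=Z_{j-1}+Y_j\circ Z_{j-1}+O(M^{15}\eps^2).
$$
By induction $Z_j-\id=O(jM^{11}\eps)$, so the values do stay in $D'$. This is the first estimate. For the second, replace $Y_j\circ Z_{j-1}$ by $Y_j$, at a cost of $O(M^{36}\eps^2)$, and sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ren}]
\textbf{\textit{Step 1. The word.}} Choose $s_\pm$ with $\alpha_{s_\pm}(0)=\pm2\pi/M$. A zero of $s\mapsto\alpha_s(0)$ divides the interval between $s_-$ and $s_+$ in two parts, one of which has length at most $|J|/2$. That part contains a compact interval $J'$ which is mapped onto $[0,8M^{-7}]$ or onto $[-8M^{-7},0]$. Hence we can fix $s_*\in J$, with $\alpha_{s_*}(0)=\mp4M^{-7}$, so that
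$$
\eta(s)=\alpha_s(0)+\alpha_{s_*}(0)
$$
maps $J'$ onto $[-4M^{-7},4M^{-7}]$.

Words are read from left to right, and exponents denote repetition. Define
$$
B_0=s\,s_*\,s_-^M,\qquad B_{i+1}=(B_i\,s_+)^M,\qquad n_0=1,\qquad n_{i+1}=Mn_i-1 .
$$
Our word is
$$
w=B_6\,s_+^{Mn_6}.
$$
For $i\le6$ the word $B_i$ has $M^{i+1}+O(M^i)$ letters, and $n_6=M^6+O(M^5)$. So $N=2M^7+O(M^6)$. Let $\alpha_B$ be the sum of the functions $\alpha$ over the letters of a word $B$. By induction,
\begin{equation}\label{rot}
\alpha_{B_i}(0)=M^i\eta(s)-2\pi n_i,\qquad \alpha_w(0)=M^6\eta(s).
\end{equation}

\smallskip
\noindent\textbf{\textit{Step 2. The change of variables.}} If $0<|k|\le M/2$ and $\nu\in\mathbb{C}$ satisfies $|\nu|\le1/M$, then
\begin{equation}\label{div}
|e^{ik(2\pi/M+\nu)}-1|\ge2\Bigl|\sin\frac{\pi k}M\Bigr|-|e^{ik\nu}-1|\ge\frac{2|k|}M .
\end{equation}
So for $|I|<1/M$ we can define $S$, real at real points and with the same range of harmonics, by
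$$
\widehat S(k)=\frac{\widehat W_{s_+}(k)}{e^{ik\alpha_{s_+}}-1}=O(M\eps e_k).
$$
The functions $W_s^*=W_s+S-S\circ R_{\alpha_s}$ then satisfy
\begin{equation}\label{star}
W^*_{s_+}=0,\qquad \widehat{W^*_s}(k)=O(M\eps e_k)\quad\mbox{for all }s\in J .
\end{equation}
On $D(\sigma-2\delta,1/(2M))$ the derivatives of order $j\le2$ of $S$ and of $W_s$ are $O(M^{2+j}\eps)$. Thus the time-one map $\chi$ of $X_S$ satisfies $\chi^{\pm1}=\id\pm X_S+O(M^7\eps^2)$ on $D^*$. Set
$$
\Xi(\theta,I)=\chi(\theta,rI).
$$

For a word $B=(b_1,\dots,b_n)$ put
$$
W_B^*=\sum_{j=1}^nW^*_{b_j}\circ R_{\alpha_{b_1}+\dots+\alpha_{b_{j-1}}} .
$$
Lemma \ref{comp} applies to the maps $\chi,\Phi_{s_1},\dots,\Phi_{s_N},\chi^{-1}$. Its function $V$ equals $W_w^*$, because the terms containing $S$ in $W^*_w$ telescope. Therefore, on $D(\sigma-4\delta,2r)$,
\begin{equation}\label{total}
\chi^{-1}\circ\Phi_{s_N}\circ\dots\circ\Phi_{s_1}\circ\chi=R_{\alpha_w}\circ\bigl(\id+X_{W_w^*}+O(M^{43}\eps^2)\bigr).
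\end{equation}

\smallskip
\noindent\textbf{\textit{Step 3. The cancellation.}} Let $|I|<2r$ and $0<|k|\le M/2$. By (\ref{star}),
$$
\widehat{W^*_{B_0}}(k)=O(M^2\eps e_k).
$$
Since $W^*_{s_+}=0$, we have $W_w^*=W^*_{B_6}$ and
$$
\widehat{W^*_{B_{l+1}}}(k)=\widehat{W^*_{B_l}}(k)\sum_{j=0}^{M-1}e^{ikj\gamma_l},\qquad \gamma_l=\alpha_{B_l}+\alpha_{s_+},\quad 0\le l\le5 .
$$
By (\ref{schw}) and (\ref{rot}), $\gamma_l=-2\pi n_l+2\pi/M+\nu_l$ with $\nu_l=O(M^{l-7})$. In particular $|\nu_l|\le1/M$ and $kM\nu_l=O(1)$. So (\ref{div}) gives
$$
\Bigl|\sum_{j=0}^{M-1}e^{ikj\gamma_l}\Bigr|=\frac{|e^{ikM\nu_l}-1|}{|e^{ik\gamma_l}-1|}\le CM^2|\nu_l|\le CM^{l-5}.
$$
The product of these six factors is $O(M^{-15})$. There are at most $M$ harmonics, so
\begin{equation}\label{gain}
W_w^*=O(M^{-12}\eps)\quad\mbox{on }D(\sigma-\delta,2r).
\end{equation}

\smallskip
\noindent\textbf{\textit{Step 4. Conclusion.}} By (\ref{gain}), on $D(\sigma-5\delta,r)$ the two components of $X_{W_w^*}$ are $O(M^{-4}\eps)$ and $O(M^{-11}\eps)$. Passing to the variable $I/r$ multiplies second components by $M^8$. It also replaces $\alpha_w$ by $\tilde\alpha(I)=\alpha_w(rI)$, whose derivative is $O(Nr)=O(1/M)$. So (\ref{total}) becomes
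$$
\Xi^{-1}\circ\Psi_{s,N}=R_{\tilde\alpha}+O(M^{-3}\eps+M^{51}\eps^2)=R_{\tilde\alpha}+O(M^{-103})
$$
on $D(\sigma-5\delta,1)$. The mean angular displacement of this map is $\tilde\alpha+O(M^{-103})$. For $M$ large, (F1) and (F2) follow with $2M$ in place of $M$. So does (F3), because $\tilde\alpha(0)$ ranges over $[-4/M,4/M]$ by (\ref{rot}). This proves (a).

Lemma \ref{comp}, applied to $\chi,\Phi_{s_1},\dots,\Phi_{s_n}$, gives $\Psi_{s,n}(\theta,I)=R_A\circ Z(\theta,rI)$ with $A=\alpha_{s_1}+\dots+\alpha_{s_n}$ and $Z=\id+O(M^{18}\eps)$. By Cauchy's estimates $DZ=\mathrm{Id}+O(M^{26}\eps)$ at the real points concerned. Hence $\Psi^2_{s,n}=O(r)$, and $D\Psi_{s,n}$ sends a vector $(1,m)$ with $|m|\le1/2$ to $(1+O(1/M),O(r))$. This proves (b).

Finally, $\Psi^1_{s,n}=\theta+A(0)+O(1)$, and each letter contributes at most $2\pi/M$ in absolute value to $A(0)$. All but $O(M^6)$ letters in the first half of $w$ are $s_-$, and all but $O(M^6)$ in the second half are $s_+$. This proves (c).
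\end{proof}

\section{Applications to the forced pendulum}

As in \cite{maro1} we use the Hamiltonian form
\begin{equation}\label{ham}
\dot x=K'(p),\qquad \dot p=-a\sin x+f(t),
\end{equation}
where $K(p)=\sqrt{1+p^2}-1$ for (\ref{rel}) and $K(p)=p^2/2$ for (\ref{cla}). All real solutions are global.

\subsection{A flat family of Poincar\'e maps}

Fix an admissible $\rho$ and put $q=x-\rho t$. Let $T=2\pi/|\rho|$ if $\rho\ne0$, and $T=20$ if $\rho=0$. For $F\in C_c^\infty(0,T)$, let $\mathcal P_F$ be the map $(q(0),p(0))\mapsto(q(T),p(T))$ of (\ref{ham}) with $f=\ddot F$. It is exact symplectic, because in the variables $q$ and $P=p-\dot F$ the Hamiltonian is
$$
K(P+\dot F)-\rho P-a\cos(q+\rho t).
$$
Since $\rho T\in2\pi\Z$, the same map describes the motion on $[nT,(n+1)T]$ under the translated force. In this subsection constants may depend on $a$ and $\rho$.

\begin{prop}\label{base}
There is $\sigma\in(0,1]$ such that, for arbitrarily large integers $M$, the following holds. There are functions $F_s\in C_c^\infty(0,T)$, depending continuously in every $C^m$ norm on $s$ in a compact interval $J_0$, and a map $\Xi_0(\theta,I)=(\theta,p_0+r_0I)$, such that
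\begin{itemize}
\item[(i)] the maps $\Xi_0^{-1}\circ\mathcal P_{F_s}\circ\Xi_0$ extend to an $(M,\sigma)$-flat family;
\item[(ii)] the solutions starting on the image under $\Xi_0$ of a horizontal curve satisfy $\partial_\xi q>0$ on $[0,T]$.
\end{itemize}
\end{prop}

\noindent We use the classical averaging principle. Suppose that the fields $Y_n(t,z,s)$ and $Y(t,z,s)$ are holomorphic in $z$ and uniformly bounded on a neighbourhood of a compact family of trajectories of $Y$. Suppose also that $\int_{t_1}^{t_2}(Y_n-Y)(t,z,s)\,dt\to0$ uniformly there. Then the corresponding trajectories of $Y_n$ converge uniformly to those of $Y$. (Freeze $z$ on short time intervals and use Gronwall's lemma.) By Cauchy's estimates, the derivatives with respect to the initial data converge too.

Below, $\mathcal J_m$ is the Bessel function of order $m$, and $j_0=2.40\ldots$ is the first positive zero of $\mathcal J_0$. This zero is simple.

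\begin{proof}[Proof for equation (\ref{rel})]
We first choose a motion along which the torque has zero integral. Let
$$
h(t)=(\rho+s/T)\,t+\lambda\sin(2\pi t/T).
$$
Since $h(T-t)=h(T)-h(t)$, the number $e^{-ih(T)/2}\int_0^Te^{ih(t)}dt$ is real. For $s=0$ it equals $T\mathcal J_m(\lambda)$, where $m=\rho T/2\pi\in\{0,\pm1\}$. This function has a simple zero at $\lambda=j_0$ if $m=0$, and at $\lambda=0$ otherwise. In both cases $|\dot h|<1$ at that zero. The implicit function theorem therefore gives a smooth family $h_s$, $s\in J_0=[-s_0,s_0]$, with
\begin{equation}\label{hs}
h_s(0)=0,\qquad h_s(T)=\rho T+s,\qquad|\dot h_s|<1,\qquad\int_0^Te^{ih_s(t)}dt=0 .
\end{equation}

Put $\gamma_s=\sin(\frac\pi2\dot h_s)$. For each large $n$ choose $F_s\in C^\infty_c(0,T)$, continuous in $s$, with
$$
\dot F_s(t)=n\bigl(\gamma_s(t)+\sin nt\bigr)\quad\mbox{on }[1/n,T-1/n];
$$
it suffices to multiply a primitive by a cutoff. The system reads $\dot x=K'(P+\dot F_s)$, $\dot P=-a\sin x$. On the strip $|\im p|\le1/2$ the function $K'$ is holomorphic and bounded, and it tends uniformly to $\pm1$ as $\mathrm{Re}\,p\to\pm\infty$. The mean over $\tau$ of $\mathrm{sign}(\gamma+\sin\tau)$ is $\frac2\pi\arcsin\gamma$. So the averaged system, as $n\to\infty$, is
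$$
\dot x=\dot h_s(t),\qquad \dot P=-a\sin x .
$$

Choose $\sigma\le1$ with $aT\sinh2\sigma\le1/8$. The averaged solutions with $|\im x(0)|\le2\sigma$ and $|P(0)|\le1/4$ stay in $|\im P|\le3/8$, so the principle applies to them. They satisfy $x(t)=x(0)+h_s(t)$, and by (\ref{hs}) their period map is $(q,p)\mapsto(q+s,p)$. Take $\Xi_0(\theta,I)=(\theta,I/8)$ and any $M>2\pi/s_0$. Then (i) and (ii) hold for $n$ large.
\end{proof}

\begin{proof}[Proof for equation (\ref{cla})]
Here the displacement is the Stokes drift of a travelling wave. Fix $b\in C_c^\infty(0,T)$, real and not identically zero, and consider the model equation
\begin{equation}\label{model}
\ddot y=-\mu\,b(t)\sin(y-\Omega t),\qquad\Omega\ge1 .
\end{equation}
Let $\Theta=\id+U$ be its time-$T$ map in the variables $(y,P)$, where now $P=\dot y$. It is exact symplectic. For some $\mu_0>0$, the solutions are holomorphic in $\mu$ and in the initial data for $|\mu|<\mu_0$, $|\im y|<3$, $|P|<3/T$. There they differ from the free motion by $O(\mu)$, uniformly in $\Omega$. Put $\alpha(P,\mu)=\langle U^1\rangle$.

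\smallskip
\noindent\textbf{\textit{Step 1.}} \emph{For each $m$ we have $|\Theta-R_\alpha|\le C_m\Omega^{-m}$ on $D(2,2/T)$.}

For small real $\tau$, let $\Theta_\tau$ be the time-$T$ map of (\ref{model}) with $b(t-\tau)$ in place of $b(t)$. Let $L_\tau(y,P)=(y+\tau P,P)$. The substitution $t'=t-\tau$, $y'=y-\Omega\tau$ shows that
$$
L_\tau\circ\Theta_\tau\circ L_{-\tau}(y,P)=(y,P)+U(y-\Omega\tau,P).
$$
By the variational equations, each $\tau$-derivative of the left side is bounded uniformly in $\Omega$. Hence $\partial_y^mU=O(\Omega^{-m})$, and so $U-\langle U\rangle$ and $U_y$ are $O(\Omega^{-m})$ for every $m$. Exactness gives $\langle U^2\rangle=-\langle U^2U^1_y\rangle=O(\Omega^{-m})$, which completes the step.

\smallskip
\noindent\textbf{\textit{Step 2.}} \emph{Uniformly in $\Omega$, for small $P$ and $\mu$,}
$$
\alpha(P,\mu)=TP+\mu^2d+O(\mu^2|P|+\mu^4),\qquad d=\frac1{2\Omega^3}\int_0^Tb^2\,dt+O(\Omega^{-4}).
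$$
The shift $y\mapsto y+\pi$ shows that $\alpha$ is even in $\mu$, so only $d$ has to be computed. For the initial data $(\theta,0)$ write $y=\theta+\mu y_1+\mu^2y_2+\cdots$. Then $\ddot y_1=-b\sin(\theta-\Omega t)$ and $\ddot y_2=-b\cos(\theta-\Omega t)\,y_1$. Extend $b$ by zero, average over $\theta$ and integrate by parts to get
$$
\langle\ddot y_2(t)\rangle=\frac{b(t)}2\int_0^\infty z\,b(t-z)\sin\Omega z\,dz=\frac{b(t)\dot b(t)}{\Omega^3}+O(\Omega^{-4}).
$$
Two integrations give the value of $d=\langle y_2(T)\rangle$.

\smallskip
\noindent\textbf{\textit{Step 3.}} Let $\Omega$ be a large integer and $\sigma=1$. Put
$$
M=\Omega^8,\qquad \mu=s\Omega^{-2},\quad s\in J_0=[0,1],\qquad P=\frac{I-\Omega^{-4}d}{2T}.
$$
In the variables $(y,I)$, Step 1 with $m=801$ gives (F1). Step 2 gives (F2), and at $I=0$ it gives
$$
\alpha=(s^2-\tfrac12)\,\Omega^{-4}d+O(\Omega^{-8}).
$$
Since $\Omega^{-4}d$ is of exact order $\Omega^{-7}$, (F3) holds. Along a horizontal curve, $\partial_\xi y=\theta'+tI'/(2T)+O(\mu)\theta'\ge\theta'/2$. So the model satisfies (i) and (ii), each with a positive margin.

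It remains to realize the model. Fix $\Omega$, and define $\lambda_s(t)$ near $j_0$ by $a\mathcal J_0(\lambda_s(t))=s\Omega^{-2}b(t)$. Using a cutoff, choose $F_s\in C_c^\infty(0,T)$ with
$$
F_s(t)=-(\rho+\Omega)t+\lambda_s(t)\sin nt\quad\mbox{on }[1/n,T-1/n].
$$
For $y=q-F_s$, equation (\ref{cla}) becomes $\ddot y=-a\sin(y+\rho t+F_s)$. Its averaged equation, as $n\to\infty$, is (\ref{model}). At $t=0$ and $t=T$ we have $q=y$ and $p=\rho+P$. So (i) and (ii) hold for $n$ large.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\textbf{\textit{Step 1. The force.}} Take the family of Proposition \ref{base} with a large $M=M_0\ge M_*$. Put $M_k=2^kM_0$; we may assume $\sum_k5M_k^{-1/2}<\sigma$. Then Theorem \ref{ren} can be applied indefinitely. Its application with $M=M_k$ yields an interval $J_{k+1}$, a word $(s_1,\dots,s_{N_k})$ and a map $\Xi$. Put $T_0=T$ and
$$
T_{k+1}=N_kT_k,\qquad \Xi_{k+1}=\Xi_k\circ\Xi .
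$$
If $M_0$ is large, then $|\Xi_k^1-\theta|\le1$ on $\R\times(-1,1)$ for every $k$.

The \emph{blocks of level $0$} are the functions $F_{0,s}=F_s$. The \emph{block of level $k+1$} with parameter $s\in J_{k+1}$ is the function $F_{k+1,s}$ on $[0,T_{k+1}]$ obtained by placing $F_{k,s_1},\dots,F_{k,s_{N_k}}$ one after the other. By induction, the $k$-th flat family represents, in the coordinates $\Xi_k$, the Poincar\'e maps of the blocks of level $k$.

A block of level $k$ is a string of blocks of level $0$, and each parameter in the string is either fixed or equal to $s$. So corresponding parameters in two blocks of level $k$ differ by at most $|J_k|\le2^{-k}|J_0|$. Let $F^{(k)}$ be the $T_k$-periodic extension of any block of level $k$. For $l\ge k$, the restriction of $F^{(l)}$ to each interval $[nT_k,(n+1)T_k]$ is a translated block of level $k$. Hence $F^{(k)}$ converges uniformly on $\R$, with all derivatives, to a function $F$. Thus $F$ and its derivatives are limit periodic. As $J_k$ is compact, $F$ is also a translated block of level $k$ on each $[nT_k,(n+1)T_k]$.

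\smallskip
\noindent\textbf{\textit{Step 2. Some solutions make large excursions.}} For a block of level $k$, call a solution on $[0,T_k]$ \emph{central} if it starts in $\Xi_k(\R\times[-\frac12,\frac12])$. Let $E_k$ be the supremum of $|q(t)-q(0)|$ over all such blocks and solutions. By (b), a central solution of level $k+1$ is a succession of central solutions of level $k$. By (c) it satisfies
\begin{equation}\label{vee}
\Bigl|q(t)-q(0)+4\pi M_k^6\min\Bigl\{\frac t{T_{k+1}},1-\frac t{T_{k+1}}\Bigr\}\Bigr|\le E_k+CM_k^5 .
\end{equation}
For $M_0$ large this gives $E_{k+1}\le E_k+7M_k^6$, and so $E_k\le E_0+M_k^6/9$. Thus the right side of (\ref{vee}) is at most $M_k^6/8$ for large $k$. Since $4\pi/10-1/4>1$, for such $k$ and for $t'-t\ge T_{k+1}/10$ we obtain
\begin{equation}\label{move}
\begin{array}{ll}
q(t')-q(t)\le-M_k^6&\mbox{if }t,t'\in[0,T_{k+1}/2],\\[3pt]
q(t')-q(t)\ge M_k^6&\mbox{if }t,t'\in[T_{k+1}/2,T_{k+1}].
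\end{array}
\end{equation}

\smallskip
\noindent\textbf{\textit{Step 3. Every solution satisfies one of the two lines of (\ref{move}).}} By (b) and induction, property (ii) of Proposition \ref{base} holds at every level, with $\Xi_k$ and $T_k$ in place of $\Xi_0$ and $T$. Fix a block of level $k+1$, and let $Q(t,\xi)$ be the $q$-component of the central solution starting at $\Xi_{k+1}(\xi,0)$. Then $\partial_\xi Q>0$ and $Q(t,\xi+2\pi)=Q(t,\xi)+2\pi$. So an arbitrary solution can be written as
$$
q(t)=Q(t,\xi(t)),\qquad \xi\in C^1[0,T_{k+1}].
$$
If $\dot\xi(t_0)=0$, then $q$ and $Q(\cdot,\xi(t_0))$ have the same position and velocity at $t_0$, and they coincide. Hence $\xi$ is monotone. If it is non-increasing, then for $t<t'$
$$
q(t')-q(t)\le Q(t',\xi(t))-Q(t,\xi(t)),
$$
so $q$ satisfies the first line of (\ref{move}). If it is non-decreasing, the inequality is reversed and $q$ satisfies the second line.

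\smallskip
\noindent\textbf{\textit{Step 4. Conclusion.}} Fix $R>0$. Let $d_k$ be the supremum, over all blocks of level $k$ and all solutions, of the proportion of $[0,T_k]$ on which $|q|\le R$. Take $k$ large, with $M_k^6>2R$, and consider any solution for a block of level $k+1$. By Step 3, in one half of $[0,T_{k+1}]$ the times at which $|q|\le R$ lie in an interval of length $T_{k+1}/10$. So such times occur in at most $N_k/2+N_k/10+4\le2N_k/3$ of the $N_k$ subintervals of length $T_k$. It follows that
$$
d_{k+1}\le\tfrac23\,d_k ,
$$
and so $d_k\to0$. For every $k$ the function $F$ is a succession of blocks of level $k$. Hence, along any solution, the set $\{|q|\le R\}$ has upper density at most $d_k$ for every $k$. Theorem \ref{main} follows. \qed

\subsection{Proof of Theorem \ref{robust}}

We use twice the following remark. If $f$ is bounded and $x$ is bounded on $[t_0,\infty)$, then $p$ is bounded there, by a constant depending only on $a$ and on these two bounds. Indeed $\dot p$ is bounded, so a large value of $|p|$ would keep $|\dot x|\ge1/2$ for a long time.

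\begin{lemma}\label{run}
For each $\beta>0$ there is $\tau>0$ such that a solution of (\ref{ham}) satisfies $\max_{[-\tau,\tau]}x\ge x(0)+3\pi$ in each of the following cases:
\begin{itemize}
\item[(i)] $f\ge a+\beta$ on $[-\tau,\tau]$;
\item[(ii)] $f\ge\beta$ on $[-\tau,\tau]$ and $x(0)\in\pi+2\pi\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Reversing time if necessary, assume $p(0)\ge0$. In case (i) we have $\dot x\ge K'(\beta t)$ on $[0,\tau]$, and the claim follows.

In case (ii) we have $\dot p(0)>0$, so $p>0$ for small $t>0$. As long as $p>0$, the derivative of $K(p)-a\cos x$ is $f\dot x\ge\beta\dot x$. Since $\cos x(0)=-1$, this gives
$$
K(p)\ge\beta\,(x-x(0)).
$$
So $p$ cannot return to zero. Moreover, until $x-x(0)$ reaches $3\pi$ we have $\dot x\ge\kappa\sqrt{x-x(0)}>0$, with $\kappa$ depending only on $\beta$. This takes a time of at most $2\sqrt{3\pi}/\kappa$.
\end{proof}

\noindent The next lemma is a form of the usual passage to the hull. We write $\omega=(\omega_1,\omega_2)$ and regard $g$ as a function on $\R^2$.

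\begin{lemma}\label{hull}
Let $\omega_1,\omega_2$ be rationally independent, let $f$ be almost periodic with $|f(t)-g(\omega t)|\le\delta$, and suppose that (\ref{ham}) has a solution with $x$ almost periodic. Then there are bounded continuous functions $U,H:\R^2\to\R$ with $|H-g|\le\delta$ such that, for each $\theta\in\R^2$, the function $t\mapsto U(\theta+\omega t)$ solves the equation with force $H(\theta+\omega t)$.
\end{lemma}

\begin{proof}
Extend $\omega_1,\omega_2$ to a basis of $\R$ over $\mathbb{Q}$. With it, choose a $\mathbb{Q}$-linear map $\ell:\R\to\R^2$ such that $\ell(\omega_1)=(1,0)$, $\ell(\omega_2)=(0,1)$ and $\ell(\lambda)\cdot\omega=\lambda$ for all $\lambda$. For a trigonometric polynomial $u=\sum c_\lambda e^{i\lambda t}$ put
$$
u^\sharp(\theta)=\sum c_\lambda e^{i\ell(\lambda)\cdot\theta}.
$$
Fix $\theta$ and a countable set of frequencies. By Kronecker's theorem there are $t_n$ such that $e^{i\lambda t_n}\to e^{i\ell(\lambda)\cdot\theta}$ for all $\lambda$ in this set. For $u$ with these frequencies,
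\begin{equation}\label{tr}
u(t_n+t)\to u^\sharp(\theta+\omega t)\quad\mbox{uniformly in }t.
\end{equation}
Hence $\sup|u^\sharp|\le\sup|u|$. By density, the map $\sharp$, this bound and (\ref{tr}) extend to almost periodic $u$. The image of $t\mapsto g(\omega t)$ is $g$. Take $U=x^\sharp$ and $H=f^\sharp$, and use (\ref{tr}) with one sequence for both $x$ and $f$. As $p(t_n)$ is bounded, a subsequence of the translated solutions converges to a solution of the limit equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{robust}]
Let $\Gamma\subset\R^2$ be the grid where $\theta_1\in2\pi\Z$ or $\theta_2\in2\pi\Z$. Choose $\beta>0$ with
$$
g\ge-a+2\beta,\qquad g(0)\ge a+3\beta,\qquad g\ge3\beta\ \mbox{ on }\Gamma .
$$
Let $\tau$ be given by Lemma \ref{run}. Take $\delta\le\beta$ so small that $|g(\theta+\omega t)-g(\theta)|\le\beta$ whenever $|t|\le\tau$ and $\omega\in(0,\delta)^2$. Suppose that an almost periodic solution exists, and let $U$, $H$ be given by Lemma \ref{hull}. Choose $c\in\pi+2\pi\Z$ with
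$$
c+\pi/2<\sup U\le c+5\pi/2 .
$$
By Lemma \ref{run}(ii), $U\ne c$ on $\Gamma$. By Lemma \ref{run}(i), $U(0)<c$. Since $\Gamma$ is connected, $U<c$ on all of $\Gamma$.

Take a closed square of the grid in which $U$ exceeds $c+\pi/2$ somewhere. The points of this square where $U\ge c+\pi/2$ form a non-empty compact subset $Z$ of its interior. Let $\theta^*$ maximize $\omega_1\theta_2-\omega_2\theta_1$ on $Z$. This linear function is constant in the direction $\omega$. Hence $U(\theta^*+\omega t)\le c+\pi/2$ for small $|t|$, for otherwise the maximum would be attained at an interior point of $Z$.

So the solution $U(\theta^*+\omega t)$ has a local maximum at $t=0$, with value $c+\pi/2$. At that time $p=0$ and $\dot p=a+H(\theta^*)>0$, which is impossible at a local maximum.
\end{proof}

\section{The case of a small force}

We finish by showing that, for both equations, the examples (\ref{ex}) begin exactly at the threshold for existence. For (\ref{cla}) the next statement is known; see \cite{fink,mawhin}. The usual proof also covers (\ref{rel}), and we include it for completeness.

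\begin{prop}
If $f$ is almost periodic and $\sup|f|<a$, then (\ref{rel}) and (\ref{cla}) have an almost periodic solution.
\end{prop}

\begin{proof}
Choose $\eta\in(0,\pi/2)$ with $a\sin\eta>\sup|f|$, and let $\Sigma=[\pi-\eta,\pi+\eta]$. At both ends of $\Sigma$ the acceleration points strictly outwards. Consider the solutions with $p(-n)=0$ and $x(-n)\in\Sigma$. Those that first leave $\Sigma$ on the left and those that first leave it on the right form two disjoint, non-empty, relatively open sets. So one solution stays in $\Sigma$ for $t\ge-n$; this is Wa\.zewski's argument. The momenta are uniformly bounded, so letting $n\to\infty$ gives a solution $x$ with values in $\Sigma$ for all $t$.

Such a solution is unique. Given two, the function $E=(x_1-x_2)(p_1-p_2)$ is bounded, and for some $\kappa>0$
$$
\dot E\ge\kappa\bigl((x_1-x_2)^2+(p_1-p_2)^2\bigr)\ge2\kappa|E| .
$$
This forces $E\equiv0$, and then $x_1=x_2$. The same holds for every uniform limit of translates of $f$.

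Now let $f(\cdot+t_n)$ converge uniformly. If $x(\cdot+t_n)$ were not uniformly Cauchy, further translations and a passage to the limit would give two different solutions in $\Sigma$ for one such force. So $x$ is almost periodic by Bochner's criterion.
\end{proof}

\end{document}
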